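\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\argmin}{argmin}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Tbar}{\overline{T}}

\title{$\alpha$-Firmly Nonexpansive Operators\\ without Common Fixed Points}
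\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The calculus of $\alpha$-firmly nonexpansive mappings of B\"erd\"ellima, Lauster and Luke requires the mappings to share a fixed point, and gives information only at such points. We remove both restrictions on symmetric spaces of nonpositive curvature, including hyperbolic spaces and positive definite matrices, and on the Hilbert ball. Compositions and convex combinations preserve pointwise $\alpha$-firm nonexpansiveness at every point, with explicit constants that do not depend on the dimension. For compositions the constant is that of Hilbert space up to a factor exponential in the diameter of one orbit, and such a factor is necessary. As a consequence, splitting algorithms converge whenever they have a fixed point, and Bauschke's zero displacement theorem extends to these spaces. Symmetry cannot be replaced by smoothness and bounded curvature: we construct a smooth Hadamard manifold on which a product of three projectors is not asymptotically regular.
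\end{abstract}

{\small\noindent{\bfseries Mathematics Subject Classification:} Primary 47H09, 47H10, 53C35; Secondary 53C21, 15A45, 49M27.}

\section{Introduction}
This paper concerns splitting algorithms in nonlinear spaces whose components have no fixed point in common. That is the usual situation when a sum of functions is minimized. It causes no difficulty in a Hilbert space, where a composition of $\alpha_j$-averaged mappings is always $\alpha$-averaged and the quantities $\alpha_j/(1-\alpha_j)$ simply add \cite{CY}. B\"erd\"ellima, Lauster and Luke \cite{BLL} introduced a metric substitute for averagedness, called $\alpha$-firm nonexpansiveness. Their main results \cite[Theorems 11 and 21]{BLL} say that in $p$-uniformly convex spaces this property passes to compositions and, under a perpendicularity condition, to convex combinations, \emph{at common fixed points of the components}. (Their Corollary 13 does not repeat this hypothesis, but its proof uses it.) The first open problem in \cite[Section 6]{BLL} asks what remains true without common fixed points.

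Related calculi appear in \cite{Ber,BS}. Lauster and Luke \cite{LL} extended the theory to mappings that violate the defining inequality by a controlled amount, and it has recently been used for neural networks on hyperbolic spaces and positive definite matrices \cite{Mur}. The results known to us on Hadamard spaces without common fixed points concern the asymptotic behavior of \emph{two} firmly nonexpansive mappings: see Banert \cite{Ban} and Ariza-Ruiz, L\'opez-Acedo and Nicolae \cite{ALN} for compositions, and Sipo\c{s} \cite{Sip} for convex combinations.\footnote{A manuscript on proximal splitting in uniformly convex spaces is cited in \cite{LPY}. We have not seen it and cannot exclude an overlap with Section \ref{s:prox}.} For three mappings there is an obstruction. Bauschke \cite{Bau} proved that any product of projectors in a Hilbert space is asymptotically regular. Answering a question of Ba\v{c}\'ak \cite[Problem 6.13]{Bac}, Lytchak and Petrunin \cite{LP} showed that this fails in certain singular Hadamard spaces. They suggested, without proof, that there should also be smooth examples.

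Our main result is that the whole calculus nevertheless holds on symmetric spaces with curvature in $[-\kappa^2,0]$. A composition of any number of $\alpha_j$-firmly nonexpansive mappings is pointwise $\alpha$-firmly nonexpansive at every point $y$, fixed or not, with
\[
\frac{\alpha}{1-\alpha}=e^{48\kappa\ell}\sum_j\frac{\alpha_j}{1-\alpha_j},
\qquad \ell=\diam\{y,\,T_1y,\,T_2T_1y,\dots\}.
\]
The case $\ell=0$ is the composition theorem of \cite{BLL} for these spaces, and the case $\kappa=0$ is the Hilbert space theorem. Our class of spaces is smaller than that of \cite{BLL}, and we show that some restriction is unavoidable. The proof represents the transport discrepancy of \cite{BLL} as an average of squares, using complex powers of matrices. The averaging measure, and the idea of pairing it with such powers, come from the work of Sutter, Berta and Tomamichel on trace inequalities \cite{SBT}.

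Section \ref{s:notation} fixes notation. The geometric core of the paper is Section \ref{s:discrepancy}, which ends with an approximate triangle inequality for the discrepancy (Theorem \ref{t:triangle}). The calculus follows in Theorem \ref{t:comp} (compositions) and Theorem \ref{t:cvx} (convex combinations). A weaker statement for convex combinations holds in all Hadamard spaces (Proposition \ref{t:cvxH}). Section \ref{s:limits} examines the hypotheses and contains the smooth counterexample (Theorem \ref{t:smooth}). Convergence is treated in Section \ref{s:convergence}, and two algorithms in Section \ref{s:examples}.

\section{Notation and Foundations}\label{s:notation}
A geodesic space $(G,d)$ is \emph{$p$-uniformly convex} with constant $c>0$, where $p>1$, if
\begin{equation}\label{e:ucvx}
d(z,(1-t)x\oplus ty)^p\le(1-t)d(z,x)^p+t\,d(z,y)^p-\tfrac c2t(1-t)d(x,y)^p
\end{equation}
for all $x,y,z\in G$ and $t\in[0,1]$. The case $p=c=2$ defines CAT(0) spaces, and a Hadamard space $H$ is a complete CAT(0) space. Weights $\omega_1,\dots,\omega_m$ are always positive with sum one. The barycenter $\bigoplus_j\omega_ju_j$ of points of $H$ is the minimizer of $\sum_j\omega_jd(\cdot,u_j)^2$.

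\subsection{$\alpha$-Firmly Nonexpansive Operators}
The \emph{transport discrepancy} of two pairs of points is
\[
\psi(x,y;u,v):=\tfrac c2\big(d(x,u)^p+d(y,v)^p+d(u,v)^p+d(x,y)^p-d(u,y)^p-d(x,v)^p\big).
\]
It is symmetric in the two pairs, and $\psi(x,y;u,y)=\frac c2d(x,u)^p$. In a Hilbert space it equals $\|(x-y)-(u-v)\|^2$.

\begin{mydef}[{\cite[Definition 1]{BLL}}]
Let $y\in D\subset G$. A mapping $T:D\to G$ is pointwise almost $\alpha$-firmly nonexpansive at $y$ on $D$, with constant $\alpha\in(0,1)$ and violation $\epsilon\ge0$, if
\begin{equation}\label{e:firm}
d(Tx,Ty)^p\le(1+\epsilon)d(x,y)^p-\frac1\theta\,\psi(x,y;Tx,Ty)\quad\forall x\in D,
\qquad \theta:=\frac{\alpha}{1-\alpha}.
\end{equation}
\end{mydef}
We shorten this to \emph{almost $\alpha$-firm at $y$} and call $\theta$ the \emph{modulus}. We drop ``almost'' when $\epsilon=0$, and ``at $y$'' when one modulus works for all $y\in D$. If one modulus works for all $y\in\Fix T\neq\emptyset$, then $T$ is \emph{quasi $\alpha$-firm}.

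We use three standard facts about Hadamard spaces.
\begin{enumerate}[(H1)]
\item $|d(x,v)^2+d(u,y)^2-d(x,y)^2-d(u,v)^2|\le2d(x,u)d(y,v)$ \cite{BN}. Consequently $\psi(x,y;u,v)\ge(d(x,u)-d(y,v))^2\ge0$.
\item Proximal mappings of proper lsc convex functions, and in particular projectors onto nonempty closed convex sets, are $\alpha$-firm with modulus $1$; see \cite{ALL} and \cite[Proposition 3]{BLL}.
\item The barycenter $\bar u=\bigoplus_j\omega_ju_j$ lies in every closed convex set containing the $u_j$. If also $\bar v=\bigoplus_j\omega_jv_j$ and $z\in H$, then \cite{Stu}
\[
d(\bar u,\bar v)\le\sum_j\omega_jd(u_j,v_j),\qquad
\sum_j\omega_jd(z,u_j)^2\ge\sum_j\omega_jd(\bar u,u_j)^2+d(z,\bar u)^2.
\]
\end{enumerate}

\subsection{Symmetric Spaces and Positive Definite Matrices}
\begin{mydef}
Let $\kappa\ge0$. A Hadamard space is $\kappa$-symmetric if each of its finite subsets lies in a closed convex set isometric to a convex subset of a simply connected Riemannian symmetric space with sectional curvature in $[-\kappa^2,0]$.
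\end{mydef}
Examples are Hilbert spaces ($\kappa=0$), real hyperbolic spaces ($\kappa=1$), the Hilbert ball of \cite{GR} ($\kappa=2$), and positive definite matrices of any size with the usual affine-invariant metric ($\kappa=1/\sqrt2$).

Our computations take place in the space $\Pbb$ of complex positive definite $n\times n$ matrices \cite[Chapter 6]{Bha}. Write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt norm and inner product. We give $\Pbb$ one half of the usual metric, $|\xi|_x:=\frac12\|x^{-1/2}\xi x^{-1/2}\|$. Then $\Pbb$ is a Hadamard manifold whose geodesics through $I$ are the curves $s\mapsto e^{2sY}$, with $Y$ Hermitian and speed $\|Y\|$. We also need
\[
d_\infty(x,y):=\tfrac12\|\log(y^{-1/2}xy^{-1/2})\|_{\op}.
\]
Invertible matrices act on points and tangent vectors by $g\cdot x:=gxg^*$, preserving $d$ and $d_\infty$. The following embedding is classical; we only keep track of its constants.

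\begin{lemma}\label{l:embed}
Let $M$ be an irreducible symmetric space of noncompact type with curvature at least $-\kappa^2$. There are $\Lambda>0$ and a map $\iota$ from $M$ onto a closed convex subset of some $\Pbb$ such that $d(\iota x,\iota y)=\Lambda d(x,y)$ and $d_\infty(\iota x,\iota y)\le\kappa d(x,y)$ for all $x,y\in M$.
\end{lemma}
\begin{proof}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $o\in M$ \cite{Hel}. By irreducibility, the Killing form on $\mathfrak p=T_oM$ is $\Lambda^2$ times the metric, for some $\Lambda>0$. Reversing its sign on $\mathfrak k$ gives an inner product on $\mathfrak g$. For this inner product the stabilizer of $o$ acts orthogonally, and $\ad Y$ is symmetric for $Y\in\mathfrak p$. Hence $\iota(go):=\Ad(g)\cdot I$ is well defined and equivariant, with $\iota(\exp_oY)=e^{2\ad Y}$ and $\|\ad Y\|=\Lambda|Y|$.

On $\mathfrak p$ we have $(\ad Y)^2=-R(\cdot,Y)Y$, whose eigenvalues lie in $[0,\kappa^2|Y|^2]$. Since $\ad Y$ is symmetric and interchanges $\mathfrak k$ and $\mathfrak p$, this gives $\|\ad Y\|_{\op}\le\kappa|Y|$. Both distance relations now follow by equivariance. The image is complete and geodesic, hence closed and convex.
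\end{proof}

\section{Calculus of $\alpha$-Firmly Nonexpansive Mappings}
Throughout this section $T_j:D_{j-1}\to G$ for $j=1,\dots,m$, where $D_0=D$ and $D_j=T_j(D_{j-1})$, unless stated otherwise. We put $\Tbar:=T_m\circ\dots\circ T_1$. For $x_0=x$ and $y_0=y$ in $D$, let
\[
x_j:=T_jx_{j-1},\qquad y_j:=T_jy_{j-1},\qquad\psi_j:=\psi(x_{j-1},y_{j-1};x_j,y_j).
\]

\subsection{Elementary Properties}
As in \cite[Lemma 10]{BLL}, the question reduces to an inequality for $\psi$.

\begin{lemma}\label{l:chain}
Let $G$ be $p$-uniformly convex, and let each $T_j$ be almost $\alpha$-firm at $y_{j-1}$ on $D_{j-1}$ with modulus $\theta_j$ and violation $\epsilon_j$. Suppose there is $K>0$ such that, for every $x\in D$, all $\psi_j$ are nonnegative and $\psi(x,y;x_m,y_m)\le K(\sum_j\psi_j^{1/p})^p$. Then $\Tbar$ is almost $\alpha$-firm at $y$ on $D$ with
\[
\theta=K\Big(\sum_j\theta_j^{1/(p-1)}\Big)^{p-1},\qquad1+\epsilon=\prod_j(1+\epsilon_j).
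\]
\end{lemma}
\begin{proof}
Since $\psi_j\ge0$, iterating \eqref{e:firm} gives
\begin{equation}\label{e:telescope}
d(x_m,y_m)^p\le(1+\epsilon)d(x,y)^p-\sum_j\psi_j/\theta_j.
\end{equation}
By H\"older's inequality, $(\sum_j\psi_j^{1/p})^p\le(\sum_j\theta_j^{1/(p-1)})^{p-1}\sum_j\psi_j/\theta_j$.
\end{proof}

\begin{remark}
If $y$ is a common fixed point, the hypothesis holds with $K=1$ in every $p$-uniformly convex space, by the triangle inequality. For $p=m=2$ this improves the modulus $\frac2c(\theta_1+\theta_2)$ of \cite[Theorem 11]{BLL} to $\theta_1+\theta_2$. The difficulty begins when the $y_j$ are distinct.
\end{remark}

\subsection{The Transport Discrepancy on Symmetric Spaces}\label{s:discrepancy}
We use the logistic probability measure on $\Rbb$ and its Fourier transform:
\[
d\mu(t):=\frac{\pi\,dt}{4\cosh^2(\pi t/2)},\qquad
\int e^{\ii t\sigma}d\mu(t)=\frac{\sigma}{\sinh\sigma}=:\beta(\sigma).
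\]
Expanding $\beta$ at $0$ gives $\int t^2d\mu=\frac13$ and $\int t^4d\mu=\frac7{15}$. For a family of matrices $A_t$ put $\|A_t\|_\mu:=(\int\|A_t\|^2d\mu(t))^{1/2}$.

For $x,y\in\Pbb$ the matrix $xy^{-1}$ has positive spectrum, so we may define
\[
g_t=g_t(x,y):=(xy^{-1})^{(1+\ii t)/2},\qquad t\in\Rbb.
\]
We have $g_t(h\cdot x,h\cdot y)=hg_t(x,y)h^{-1}$. A suitable $h$ brings any pair into \emph{normal position}, by which we mean $y=I$ and $x=e^{2w}$ with $w$ real diagonal. There $g_t=e^{(1+\ii t)w}$, and it follows that $g_t\cdot y=x$ for every pair. For $\xi\in T_x\Pbb$ and $\eta\in T_y\Pbb$ define the invariant quantity
\[
q(\xi,\eta):=\int|\xi-g_t\cdot\eta|_x^2\,d\mu(t).
\]

In normal position we write
\[
\xi=2e^wXe^w,\qquad\eta=2Y,\qquad X_t:=e^{-\ii tw}Xe^{\ii tw},\qquad F_t:=X_t-Y,
\]
where $X$ and $Y$ are Hermitian. Let $a$ be the operator $A\mapsto[w,A]$, so that $f(a)$ multiplies the entry $A_{jl}$ by $f(w_j-w_l)$. In particular $X_t=e^{-\ii ta}X$. Since $g_t^{-1}\cdot\xi=2X_t$,
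\begin{equation}\label{e:q}
\begin{split}
q=\|F_t\|_\mu^2&=\|X\|^2+\|Y\|^2-2\langle\beta(a)X,Y\rangle\\
&=\|\beta(a)X-Y\|^2+\big\|\sqrt{1-\beta(a)^2}\,X\big\|^2.
\end{split}
\end{equation}
The last line also holds with $X$ and $Y$ interchanged.

\begin{lemma}\label{l:Omega}
In normal position, let $\dot g_t$ be the derivative of $g_t$ in the direction $(\xi,\eta)$, and let $\Omega_t:=g_t^{-1}\dot g_t$. Then
\begin{equation}\label{e:Omega}
\Omega_t=(1+\ii t)F_t+h_t(a)X_t-h_t(-a)Y,\qquad
h_t(\sigma):=\frac{e^{\ii t\sigma}-\cosh\sigma-\ii t\sinh\sigma}{\sinh\sigma},
\end{equation}
with $h_t(0)=0$. The Hermitian part of $\Omega_t$ is $F_t$, and
\begin{equation}\label{e:bounds}
\|h_t(a)X_t\|_\mu\le1.9\sqrt q,\qquad\|h_t(-a)Y\|_\mu\le1.9\sqrt q,\qquad\|\Omega_t\|_\mu\le6\sqrt q.
\end{equation}
\end{lemma}
\begin{proof}
The derivative of $xy^{-1}$ is $2e^w(X-e^aY)e^w$. At a diagonal matrix, the derivative of a holomorphic matrix function multiplies entries by divided differences. Therefore
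\[
\Omega_t=\frac{1-e^{-(1+\ii t)a}}{\sinh a}(X-e^aY)
=\frac{e^{\ii ta}-e^{-a}}{\sinh a}X_t-\frac{e^a-e^{-\ii ta}}{\sinh a}Y,
\]
which is \eqref{e:Omega}. As $\overline{h_t(-\sigma)}=-h_t(\sigma)$, the last two terms of \eqref{e:Omega} are skew-Hermitian. So is $\ii tF_t$, and the Hermitian part is $F_t$.

For $\sigma>0$, both $\sigma^2/2$ and $\sinh\sigma-\sigma$ lie in $[0,\cosh\sigma-1]$. Using $|e^{\ii t\sigma}-1-\ii t\sigma|\le t^2\sigma^2/2$, we obtain
\[
|h_t(\pm\sigma)|\le\big(t^2+\sqrt{1+t^2}\big)\tanh\tfrac\sigma2
\le\big(t^2+\sqrt{1+t^2}\big)\sqrt{1-\beta(\sigma)^2},
\]
where the second step uses $\beta(\sigma)\le1/\cosh\frac\sigma2$. The $L^2(\mu)$ norm of the first factor is at most $\sqrt{7/15}+\sqrt{4/3}<1.9$. With \eqref{e:q} this proves the first two bounds.

Next, $\sinh\sigma\ge\sigma+\sigma^3/6$ gives $\beta\sigma^2\le6(1-\beta)$, so
\[
|e^{-\ii t\sigma}-\beta|^2=(1-\beta)^2+2\beta(1-\cos t\sigma)\le(1+6t^2)(1-\beta^2).
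\]
Write $F_t=(e^{-\ii ta}-\beta(a))X+(\beta(a)X-Y)$. The Cauchy--Schwarz inequality and \eqref{e:q} yield $\|F_t\|^2\le(2+6t^2)q$. Hence
\[
\|(1+\ii t)F_t\|_\mu^2\le q+q\int t^2(2+6t^2)\,d\mu=\tfrac{67}{15}q\le(2.2)^2q.
\]
The third bound follows because $2.2+1.9+1.9=6$.
\end{proof}

Now fix $x,y,u,v\in\Pbb$. Let $x(r)$ and $y(s)$, with $r,s\in[0,1]$, be the constant speed geodesics from $x$ to $u$ and from $y$ to $v$, and set $Q(r,s):=q(\dot x(r),\dot y(s))$. It is essential that the constant in the next lemma depends only on $y$ and $v$.

\begin{lemma}\label{l:Q}
We have $\psi(x,y;u,v)=\int_0^1\!\int_0^1Q(r,s)\,dr\,ds$. If $d_\infty(y,v)\le\lambda$, then
\begin{equation}\label{e:Harnack}
Q(r,s)\le e^{8\lambda(|r-r'|+|s-s'|)}\,Q(r',s')\qquad\forall r,s,r',s'\in[0,1].
\end{equation}
\end{lemma}
\begin{proof}
With $f(r,s):=d(x(r),y(s))^2$, the definition of $\psi$ reads
\[
\psi(x,y;u,v)=\int_0^1\!\!\int_0^1\big(|\dot x|^2+|\dot y|^2+\partial_r\partial_sf\big)\,dr\,ds.
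\]
At a given $(r,s)$, pass to normal position. The first variation formula gives $\partial_sf=-2\langle\frac12\log x(r),Y\rangle$, and divided differences give $\partial_r\frac12\log x(r)=\beta(a)X$. By \eqref{e:q} the integrand is $Q$.

The matrices $\hat X:=\frac12\dot x(r)x(r)^{-1}$ and $\hat Y:=\frac12\dot y(s)y(s)^{-1}$ are constant, because every geodesic has the form $he^{2sZ}h^*$. For $g_t=g_t(x(r),y(s))$ we have $(g_t\cdot\dot y)\,x(r)^{-1}=2g_t\hat Yg_t^{-1}$. Thus
\[
Q=d(x,u)^2+d(y,v)^2-2\int\tr\big(g_t^{-1}\hat Xg_t\hat Y\big)\,d\mu(t).
\]
Let $\partial$ be $\partial_r$ or $\partial_s$, and let $\Omega_t=g_t^{-1}\partial g_t$. We may differentiate under the integral, since $\Omega_t$ grows at most polynomially in $t$, uniformly in $(r,s)$. In normal position $g_t^{-1}\hat Xg_t=X_t$ and $\hat Y=Y$, so
\[
\partial Q=-2\int\tr\big([X_t,\Omega_t]Y\big)\,d\mu=-2\int\tr\big(\Omega_t[Y,X_t]\big)\,d\mu.
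\]
By \eqref{e:Omega}, $\Omega_t$ is $(1+\ii t)X_t+h_t(a)X_t$ when $\partial=\partial_r$, and $-(1+\ii t)Y-h_t(-a)Y$ when $\partial=\partial_s$. In both cases the first term contributes nothing, since $\tr(X_t[Y,X_t])=\tr(Y[Y,X_t])=0$.

Moreover $[Y,X_t]=[Y,F_t]$ and $\|Y\|_{\op}=d_\infty(y,v)\le\lambda$, so $\|[Y,X_t]\|_\mu\le2\lambda\sqrt Q$. Now \eqref{e:bounds} gives
\[
|\partial Q|\le2\cdot1.9\sqrt Q\cdot2\lambda\sqrt Q\le8\lambda Q,
\]
and \eqref{e:Harnack} follows from Gronwall's inequality.
\end{proof}

Each $z\in\Pbb$ defines a pseudometric on pairs of points,
\[
\delta_z(x,y;u,v):=\Big(\int d\big(g_t(x,y)\cdot z,\;g_t(u,v)\cdot z\big)^2\,d\mu(t)\Big)^{1/2}.
\]
It is finite because $d(g_t(x,y)\cdot z,x)=d(z,y)$. For $z=v$ it simplifies to
\begin{equation}\label{e:deltav}
\delta_v(x,y;u,v)^2=\int d\big(g_t(x,y)\cdot v,\;u\big)^2\,d\mu(t).
\end{equation}

\begin{proposition}\label{t:equiv}
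Let $C\subset\Pbb$ be convex with $d_\infty$-diameter at most $\lambda$. For all $y,v,z\in C$ and all $x,u\in\Pbb$,
\[
\sqrt{\psi(x,y;u,v)}\le e^{8\lambda}\,\delta_v(x,y;u,v),\qquad
\delta_z(x,y;u,v)\le e^{16\lambda}\sqrt{\psi(x,y;u,v)}.
\]
\end{proposition}
\begin{proof}
Lemma \ref{l:Q} gives $\psi\le e^{16\lambda}Q(0,0)$. The isometry $g_t(x,y)$ sends $y$ to $x$, and $\exp_x^{-1}$ is nonexpansive on a Hadamard manifold. Hence
\[
Q(0,0)=\int\big|\exp_x^{-1}u-\exp_x^{-1}(g_t(x,y)\cdot v)\big|_x^2\,d\mu\le\delta_v^2,
\]
which proves the first inequality.

For the second, consider the curves $\gamma_t(r):=g_t(x(r),y(r))\cdot z$. At a given $r$, bring $(x(r),y(r))$ into normal position and write $z=e^{2V}$. Then $\|V\|_{\op}\le\lambda$, since $y(r)$ and $z$ lie in $C$. The speed of $\gamma_t$ is $|\Omega_tz+z\Omega_t^*|_z$, which is the norm of the Hermitian part of $e^{-V}\Omega_te^V$. By Lemma \ref{l:Omega},
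\[
|\dot\gamma_t(r)|\le\|F_t\|+(e^{2\lambda}-1)\|\Omega_t\|.
\]
The $L^2(\mu)$ norm of the right side is at most $(1+6(e^{2\lambda}-1))\sqrt{Q(r,r)}\le e^{12\lambda}\sqrt{Q(r,r)}$. Also $Q(r,r)\le e^{8\lambda}Q(r,s)$ for all $s$, so $\int_0^1Q(r,r)\,dr\le e^{8\lambda}\psi$. Minkowski's integral inequality now gives
\[
\delta_z\le e^{12\lambda}\int_0^1\sqrt{Q(r,r)}\,dr\le e^{16\lambda}\sqrt\psi.\qedhere
\]
\end{proof}

\begin{thm}[approximate triangle inequality and convexity]\label{t:triangle}
Let $H$ be $\kappa$-symmetric. Let $\pi_j=(u_j,v_j)$, $j=0,\dots,m$, be arbitrary pairs of points of $H$, and put $\ell:=\diam\{v_0,\dots,v_m\}$. Then
\begin{equation}\label{e:triangle}
\sqrt{\psi(\pi_0;\pi_m)}\le e^{24\kappa\ell}\sum_{j=1}^m\sqrt{\psi(\pi_{j-1};\pi_j)}.
\end{equation}
If $\bar u=\bigoplus_{j=1}^m\omega_ju_j$, $\bar v=\bigoplus_{j=1}^m\omega_jv_j$ and $\bar\pi=(\bar u,\bar v)$, then
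\begin{equation}\label{e:convex}
\sqrt{\psi(\pi_0;\bar\pi)}\le e^{24\kappa\ell}\sum_{j=1}^m\omega_j\sqrt{\psi(\pi_0;\pi_j)}.
\end{equation}
\end{thm}
\begin{proof}
Only finitely many points are involved, so by (H3) we may assume that $H$ is a symmetric space. It is then a product of a Euclidean space and irreducible spaces of noncompact type \cite{Hel}. On a product, $\psi$ is the sum of the discrepancies of the factors, and barycenters are taken in each factor. By Minkowski's inequality it suffices to treat one factor. The Euclidean case is clear.

For an irreducible factor apply Lemma \ref{l:embed}, which multiplies all discrepancies by $\Lambda^2$ and preserves barycenters. The closed convex hull of the $v_j$ has diameter at most $\ell$, because balls are convex. Its image $C$ therefore has $d_\infty$-diameter at most $\lambda:=\kappa\ell$. By Proposition \ref{t:equiv},
\[
\sqrt{\psi(\pi_0;\pi_m)}\le e^{8\lambda}\delta_{v_m}(\pi_0;\pi_m)
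\le e^{8\lambda}\sum_j\delta_{v_m}(\pi_{j-1};\pi_j)
\le e^{24\lambda}\sum_j\sqrt{\psi(\pi_{j-1};\pi_j)}.
\]
Isometries commute with barycenters, so (H3) gives
\[
d(g_t(\pi_0)\cdot\bar v,\bar u)\le\sum_j\omega_jd(g_t(\pi_0)\cdot v_j,u_j).
\]
By \eqref{e:deltav} this implies $\delta_{\bar v}(\pi_0;\bar\pi)\le\sum_j\omega_j\delta_{v_j}(\pi_0;\pi_j)$. Since $\bar v\in C$, Proposition \ref{t:equiv} yields \eqref{e:convex}.
\end{proof}

\subsection{Compositions of $\alpha$-Firmly Nonexpansive Operators}
\begin{thm}[compositions are $\alpha$-firm at every point]\label{t:comp}
Let $H$ be a $\kappa$-symmetric Hadamard space, let $D\subset H$, and let $y\in D$ be arbitrary. Suppose that each $T_j$ is almost $\alpha$-firm at $y_{j-1}$ on $D_{j-1}$, with modulus $\theta_j$ and violation $\epsilon_j$. Then $\Tbar=T_m\circ\dots\circ T_1$ is almost $\alpha$-firm at $y$ on $D$ with
\[
\theta=e^{48\kappa\ell}\sum_{j=1}^m\theta_j,\qquad1+\epsilon=\prod_{j=1}^m(1+\epsilon_j),
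\qquad\text{where }\ell:=\diam\{y_0,\dots,y_m\}.
\]
In particular, $\Tbar$ is $\alpha$-firm at $y$ if all $\epsilon_j$ vanish.
\end{thm}
\begin{proof}
By (H1) and \eqref{e:triangle}, Lemma \ref{l:chain} applies with $p=2$ and $K=e^{48\kappa\ell}$.
\end{proof}
Neither $\Tbar$ nor any $T_j$ needs to have a fixed point. The set $D$ may be unbounded and nonconvex.

\subsection{Convex Combinations of $\alpha$-Firmly Nonexpansive Operators}
For mappings $T_1,\dots,T_m:D\to H$ with a common domain, put $\mathscr Tx:=\bigoplus_j\omega_jT_jx$.

\begin{thm}[convex combinations are $\alpha$-firm at every point]\label{t:cvx}
Let $H$ be $\kappa$-symmetric, and let each $T_j$ be almost $\alpha$-firm at $y$ on $D$ with modulus $\theta_j$ and violation $\epsilon_j$. Then $\mathscr T$ is almost $\alpha$-firm at $y$ on $D$ with
\[
\theta=e^{48\kappa\ell}\sum_j\omega_j\theta_j,\qquad\epsilon=\sum_j\omega_j\epsilon_j,
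\qquad\text{where }\ell:=\diam\{y,T_1y,\dots,T_my\}.
\]
\end{thm}
\begin{proof}
Put $\psi_j':=\psi(x,y;T_jx,T_jy)$. By (H3) and \eqref{e:firm},
\begin{equation}\label{e:average}
d(\mathscr Tx,\mathscr Ty)^2\le\sum_j\omega_jd(T_jx,T_jy)^2\le(1+\epsilon)d(x,y)^2-\sum_j\omega_j\psi_j'/\theta_j.
\end{equation}
By \eqref{e:convex} and the Cauchy--Schwarz inequality, $\psi(x,y;\mathscr Tx,\mathscr Ty)\le\theta\sum_j\omega_j\psi_j'/\theta_j$.
\end{proof}
Even at a common fixed point, where $\ell=0$, this replaces the modulus $\max_j\theta_j$ of \cite[Theorem 21]{BLL} by the weighted mean.

\begin{corollary}\label{t:quasi}
Let $H$ be $\kappa$-symmetric, let $T_1,\dots,T_m:H\to H$ be $\alpha$-firm, and let $T$ be $\Tbar$ or $\mathscr T$. Then $T$ is $\alpha$-firm on every bounded set. If $\Fix T\ne\emptyset$, then $T$ is quasi $\alpha$-firm on $H$.
\end{corollary}
\begin{proof}
The $T_j$ are nonexpansive, so $\ell$ is bounded as $y$ ranges over a bounded set. Let $x,y\in\Fix T$. If $T=\Tbar$, then \eqref{e:telescope} forces every $\psi_j$ to vanish, and (H1) gives $d(x_{j-1},x_j)=d(y_{j-1},y_j)$. If $T=\mathscr T$, then \eqref{e:average} likewise gives $d(x,T_jx)=d(y,T_jy)$. In both cases $\ell$ is bounded on $\Fix T$.
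\end{proof}

At fixed points of $\mathscr T$, a weaker inequality holds with no assumption on the Hadamard space. We use the product space device, as Sipo\c{s} \cite{Sip} did for two mappings.

\begin{proposition}\label{t:cvxH}
Let $H$ be any Hadamard space, and let each $T_j$ be $\alpha$-firm at $y\in\Fix\mathscr T$ on $D$ with constant at most $\alpha$. Put $r^2:=\sum_j\omega_jd(y,T_jy)^2$, with $r\ge0$. Then
\[
d(\mathscr Tx,y)^2\le d(x,y)^2-(1-\alpha)\Big(\sqrt{r^2+d(x,\mathscr Tx)^2}-r\Big)^2\qquad\forall x\in D.
\]
\end{proposition}
\begin{proof}
With squared distance $\sum_j\omega_jd(u_j,v_j)^2$, the product $H^m$ is a Hadamard space, and the barycenter is the projector onto its diagonal. Define $A,B\ge0$ by $A^2=\sum_j\omega_jd(x,T_jx)^2$ and $B^2=\sum_j\omega_jd(\mathscr Tx,T_jx)^2$, and put $E:=|A-r|+|B-r|$. Applying (H1) and (H2) in $H^m$, and then the Cauchy--Schwarz inequality, we get
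\begin{align*}
d(\mathscr Tx,y)^2&\le\sum_j\omega_jd(T_jx,T_jy)^2-(B-r)^2\\
&\le d(x,y)^2-\tfrac{1-\alpha}\alpha(A-r)^2-(B-r)^2\le d(x,y)^2-(1-\alpha)E^2.
\end{align*}
By (H3), $d(x,\mathscr Tx)^2\le A^2-B^2\le E(2r+E)$. Hence $E\ge\sqrt{r^2+d(x,\mathscr Tx)^2}-r$.
\end{proof}

\subsection{Limits of the Calculus}\label{s:limits}
We first show that a pointwise calculus without common fixed points is possible only in CAT(0) spaces.

\begin{proposition}\label{t:CAT0}
Let $G$ be $p$-uniformly convex with more than one point. Suppose that $T_2T_1$ is $\alpha$-firm at $y$ on $D$ whenever $T_1$ is $\alpha$-firm at $y$ on $D$, $T_2$ is $\alpha$-firm at $T_1y$ on $T_1(D)$, and $T_2T_1y=y$. Then $p=2$ and $G$ is CAT(0).
\end{proposition}
\begin{proof}
Suppose that $\psi(x,y;u,v)<0$. Then $x\ne y$ and $u\ne v$. Choose $x'$ strictly between $y$ and $x$ with $\psi(x',y;u,v)<0$. Define $T_1$ by $x'\mapsto u$, $y\mapsto v$, and $T_2$ by $u\mapsto x$, $v\mapsto y$. Both satisfy \eqref{e:firm} with $\epsilon=0$ for small $\theta$. But $d(T_2T_1x',y)>d(x',y)$, a contradiction. Hence $\psi\ge0$.

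Taking $x=v$ to be the midpoint of $y\neq u$ gives $4\ge2^p$. On the other hand, apply \eqref{e:ucvx} with $t=\frac12$ to points $z,x,y$ at positions $0,R-h,R+h$ on a geodesic. This gives $h^p=O(h^2)$ as $h\downarrow0$, so $p=2$. Finally, a geodesic space in which $\psi\ge0$ with $p=2$ is CAT(0), by the theorem of Berg and Nikolaev \cite{BN}.
\end{proof}

Next, the exponential factor in Theorem \ref{t:comp} is needed even for two proximal mappings at a fixed point of their composition.

\begin{proposition}\label{t:sharp}
There is $c_0>0$ such that, for all large $\ell$, the hyperbolic plane carries proximal mappings $T_1,T_2$ of convex functions and a point $y\in\Fix T_2T_1$ with $d(y,T_1y)=\ell$, at which every modulus of $T_2T_1$ is at least $c_0e^{2\ell}/\ell$. In particular, $48$ cannot be replaced in Theorem \ref{t:comp} by a number less than $2$.
\end{proposition}
\begin{proof}
Work in the upper half-plane and put $E=e^\ell$. The Busemann function $b=-\log\operatorname{Im}$ is convex and $1$-Lipschitz, and decreases at unit rate along upward vertical rays. The proximal mapping of $\ell b$ is therefore $T_1z=\operatorname{Re}z+\ii E\operatorname{Im}z$. Let $J$ be the isometry $z\mapsto1/\bar z$, and let $T_2=JT_1J$ be the proximal mapping of $\ell b\circ J$. The point $y=\ii E$ is fixed by $\Tbar=T_2T_1$, and $d(y,T_1y)=\ell$. For $x=1+\ii$,
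\[
\Tbar x=\frac{1+E^2}{1+E^4}(1+\ii E^2)\longrightarrow\ii\qquad(\ell\to\infty).
\]
For both $z=x$ and $z=\Tbar x$ we have
\[
\cosh d(z,y)=\frac{|z|^2+E^2}{2E\operatorname{Im}z}=\frac E2\big(1+O(E^{-2})\big),
\]
so $d(z,y)=\ell+O(e^{-2\ell})$. Thus $d(x,y)^2-d(\Tbar x,y)^2=O(\ell e^{-2\ell})$, whereas $d(x,\Tbar x)\to d(1+\ii,\ii)>0$.
\end{proof}

Finally, smoothness and bounded curvature do not suffice. The idea of three parallel discs joined with a twist is due to Lytchak and Petrunin \cite[Appendix]{LP}, who realize it in a singular cone. What we add is a smooth complete metric.

\begin{thm}\label{t:smooth}
There are a smooth four-dimensional Hadamard manifold of bounded curvature and compact convex discs $C_1,C_2,C_3$ in it such that $T=P_{C_3}P_{C_2}P_{C_1}$ acts on $C_3$ as a rotation of infinite order. Hence $T$ has a fixed point at which it is not $\alpha$-firm for any $\alpha$, and no power of $T$ is asymptotically regular.
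\end{thm}
\begin{proof}
Let $(F,g_F)$ and $(B,g_B)$ be hyperbolic planes, with polar coordinates $(\rho,\vartheta)$ on $F$. Let $\Gamma$ be the boundary of a nondegenerate geodesic triangle $b_1b_2b_3$ in $B$. Multiply the angle form about an interior point of the triangle by a cutoff function equal to $1$ near $\Gamma$. This gives a smooth compactly supported $1$-form $\tau$ on $B$ with $\int_\Gamma\tau=2\pi$ and $d\tau=0$ near $\Gamma$. Choose smooth functions as follows:
\begin{itemize}
\item $\phi$ on $B$ has compact support, vanishes near $\Gamma$, and is nonzero on $\supp d\tau$;
\item $\chi\ge0$ equals $1$ on $[0,2]$ and $0$ on $[3,\infty)$;
\item $\zeta$ vanishes on $[0,1]$, with $\zeta''>0$ on $(1,4)$ and $\zeta''=0$ on $[4,\infty)$.
\end{itemize}

\emph{Step 1: an untwisted metric.} For $\varepsilon>0$ define on $F\times B$
\[
g_0:=g_F+e^{2U}g_B,\qquad U:=\zeta(\rho)+\varepsilon\phi^2\chi(\rho)\cosh\rho.
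\]
Take $g_0$-orthonormal frames $V_1,V_2$ lifted from $F$ and $E_1,E_2$ tangent to $B$. The mixed connection forms are $(V_lU)E_j^\flat$. By the structure equations, the curvature operator on $\Lambda^2TF\oplus(TF\otimes TB)\oplus\Lambda^2TB$ has diagonal blocks
\[
-1,\qquad-(\Hess_FU+d_FU\otimes d_FU)\otimes I,\qquad-e^{-2U}(1+\Delta_BU)-|d_FU|^2.
\]
Its only other entries are the four numbers $\pm E_jV_lU$, which couple the last two blocks.

Let $A_1$ be the least eigenvalue of $\Hess_FU$, let $A_2:=e^{-2U}(1+\Delta_BU)$, and let $N:=\sum_{j,l}(E_jV_lU)^2$. The curvature is nonpositive where $A_1\ge0$, $A_2>0$ and $N\le A_1A_2$. It is negative where, in addition, $N<A_1A_2$. For small $\varepsilon$, with a constant $L$ independent of $\varepsilon$, we have the following.
\begin{itemize}
\item On $\{\rho\le2\}$, the identity $\Hess_F\cosh\rho=\cosh\rho\,g_F$ gives $A_1\ge\varepsilon\phi^2$. Also $A_2\ge1/L$ and $N\le L\varepsilon^2\phi^2$.
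\item On $\{2\le\rho\le3\}$, we have $A_1,A_2\ge1/L$ and $N\le L\varepsilon^2$, by comparison with $\varepsilon=0$.
\item On $\{\rho\ge3\}$, we have $A_1\ge0$, $A_2>0$ and $N=0$.
\end{itemize}
Fix a small $\varepsilon$. Then $g_0$ is complete, and its curvature is bounded and nonpositive. The curvature is negative on the compact set
\[
Z:=\big(\{\rho\le2\}\times\supp d\tau\big)\cup\big(\{2\le\rho\le3\}\times\supp\tau\big).
\]

\emph{Step 2: the twist.} For a small irrational $\nu>0$ put
\[
g:=d\rho^2+\sinh^2\!\rho\,\big(d\vartheta+\nu\chi(\rho)\tau\big)^2+e^{2U}g_B.
\]
This metric is smooth because $\sinh^2\!\rho$ and $\sinh^2\!\rho\,d\vartheta$ are smooth on $F$. It equals $g_0$ outside a compact set, so it is complete with bounded curvature. By compactness its curvature is negative on $Z$ when $\nu$ is small.

Near a point outside $Z$ with $\rho\ge2$ we have $g=g_0$. Near a point outside $Z$ with $\rho<2$ we can write $\tau=df$. Since $U$ does not depend on $\vartheta$, the map
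\begin{equation}\label{e:chart}
(\rho,\vartheta,b)\mapsto(\rho,\vartheta+\nu f(b),b)
\end{equation}
is then a local isometry from $g$ to $g_0$. Hence $(F\times B,g)$ is a Hadamard manifold.

\emph{Step 3: the projectors.} Let $C_j:=\{\rho\le\frac12\}\times\{b_j\}$, with indices modulo $3$. The side $[b_{j-1},b_j]$ has a convex neighborhood $W$ on which $\phi=0$ and $\tau=df$. The map \eqref{e:chart} identifies $(\{\rho<1\}\times W,g)$ with a Riemannian product. Any two points of $C_j$ are thus joined by a local geodesic inside $C_j$, so $C_j$ is convex.

In the product, the curves over $[b_{j-1},b_j]$ with constant $F$-coordinate are geodesics that meet the fiber over $b_j$ orthogonally. They therefore realize the projection from $C_{j-1}$ to $C_j$. In the original coordinates this projection preserves $\rho$ and adds $-\nu\int_{[b_{j-1},b_j]}\tau$ to $\vartheta$. So $T$ rotates $C_3$ by $-2\pi\nu$. It fixes the center of $C_3$, and moves every other point of $C_3$ without changing its distance to the center. The remaining assertions follow.
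\end{proof}

\section{Convergence of Iterated $\alpha$-Firmly Nonexpansive Mappings}\label{s:convergence}
In this section $T_1,\dots,T_m:H\to H$ are $\alpha$-firm, $T$ is $\Tbar$ or $\mathscr T$, and $x_k$ denotes the iterate $T^kx_0$. The mapping $T$ is nonexpansive. It is \emph{asymptotically regular} if $d(x_k,x_{k+1})\to0$ for every $x_0$. A bounded sequence \emph{$\Delta$-converges} to $\bar x$ if $\bar x$ is the asymptotic center of each subsequence, that is, the minimizer of $\limsup d(\cdot,x_k)$ along it.

\subsection{Convergence without a Rate}
\begin{thm}\label{t:conv}
Let $H$ be $\kappa$-symmetric and $\Fix T\ne\emptyset$. Then $(x_k)$ $\Delta$-converges to a fixed point of $T$, and converges in the metric if $H$ is boundedly compact. For $T=\mathscr T$ this holds in every Hadamard space.
\end{thm}
\begin{proof}
For $y\in\Fix T$ the distances $d(x_k,y)$ decrease to a limit. Corollary \ref{t:quasi}, or Proposition \ref{t:cvxH}, then gives $d(x_k,x_{k+1})\to0$. The rest is the standard argument of \cite{ALN,BLL}. If $\bar x$ is the asymptotic center of a subsequence, then $d(T\bar x,x_k)\le d(\bar x,x_k)+o(1)$, so $T\bar x=\bar x$ by uniqueness of the center. Hence $d(x_k,\bar x)$ converges along the whole sequence, and so all these centers coincide. In the boundedly compact case any cluster point is fixed, and is therefore the limit.
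\end{proof}

The next result extends Bauschke's theorem \cite{Bau}. It requires Theorem \ref{t:comp} at points that are not fixed. The comparison of $n$-step and one-step displacements goes back to \cite{BBR,RS}.

\begin{thm}[zero displacement]\label{t:zero}
Let $H$ be $\kappa$-symmetric, and suppose that each $T_j$ has a fixed point $c_j$. Then $\Tbar$ is asymptotically regular, whether or not it has a fixed point.
\end{thm}
\begin{proof}
Let $z_0=x_0,z_1,z_2,\dots$ be obtained by applying $T_1,\dots,T_m$ cyclically, so that $x_k=z_{mk}$. Put $s_l:=d(z_{l-1},z_l)$, $R:=\max_jd(x_0,c_j)$ and $\Theta:=\max_j\theta_j$. If $z_l=T_jz_{l-1}$, then (H1) and \eqref{e:firm} give
\begin{align*}
d(z_l,x_0)^2-d(z_{l-1},x_0)^2&\le d(z_l,c_j)^2-d(z_{l-1},c_j)^2+2Rs_l\\
&\le-\frac{s_l^2}{\Theta}+2Rs_l\le-\frac{s_l^2}{2\Theta}+2\Theta R^2.
\end{align*}
Summing over $l$ yields
\begin{equation}\label{e:drift}
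d(z_N,x_0)^2+\frac1{2\Theta}\sum_{l=1}^Ns_l^2\le2\Theta R^2N.
\end{equation}

For each $n$, the distances $d(x_k,x_{k+n})$ decrease in $k$ to a limit $r_n$. Fix $n$. By \eqref{e:drift}, the sums of $s_l^2$ over consecutive blocks of length $mn$ have bounded averages. Hence $\diam\{z_{mk},\dots,z_{m(k+n)}\}$ is bounded along an infinite set of indices $k$. For these $k$, apply Theorem \ref{t:comp} to the $mn$ factors of $\Tbar^n$, with $y=x_k$ and $x=x_{k+n}$. With $\theta$ independent of $k$, we obtain
\begin{multline*}
2d(x_k,x_{k+n})^2+2d(x_{k+n},x_{k+2n})^2-d(x_k,x_{k+2n})^2\\
\le\theta\big(d(x_k,x_{k+n})^2-d(x_{k+n},x_{k+2n})^2\big).
\end{multline*}
Letting $k\to\infty$ gives $r_{2n}\ge2r_n$. For every power $n$ of two, \eqref{e:drift} then gives
\[
nr_1\le r_n\le d(x_0,x_n)\le R\sqrt{2\Theta mn}.
\]
Hence $r_1=0$.
\end{proof}

\subsection{Quantitative Convergence and Error Bounds}
With Corollary \ref{t:quasi}, the error bound analysis of \cite[Theorem 30]{BLL} applies to inconsistent problems. A \emph{gauge} is an increasing homeomorphism of $[0,\infty)$.

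\begin{corollary}\label{t:rate}
Let $H$ be $\kappa$-symmetric, let $S:=\Fix T\ne\emptyset$, and let $\theta$ be a modulus of $T$ at all points of $S$, as provided by Corollary \ref{t:quasi}.
\begin{enumerate}[(i)]
\item For all $k$ we have $d(x_k,x_{k+1})\le\sqrt{\theta/(k+1)}\;d(x_0,S)$.
\item Suppose that $d(x_k,S)\le\rho(d(x_k,Tx_k))$ for all $k$, where $\rho$ is a gauge. Then $x_k\to x^*\in S$, and
\[
d(x_{k+1},S)^2\le d(x_k,S)^2-\tfrac1\theta\big(\rho^{-1}(d(x_k,S))\big)^2,\qquad d(x_k,x^*)\le2d(x_k,S).
\]
For $\rho(t)=Lt$ with $\theta L^2>1$, this gives $d(x_k,x^*)\le2\big(1-\frac1{\theta L^2}\big)^{k/2}d(x_0,S)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Taking the infimum over $y\in S$ in \eqref{e:firm} gives
\[
d(x_{k+1},S)^2\le d(x_k,S)^2-\theta^{-1}d(x_k,x_{k+1})^2.
\]
Summing proves (i), since the step lengths are nonincreasing. The recursion in (ii) follows as well, and it forces $d(x_k,S)\to0$. For $l\ge k$ and $y\in S$ we have $d(x_k,x_l)\le2d(x_k,y)$. So $(x_k)$ is Cauchy, and its limit lies in the closed set $S$ and satisfies the stated bound.
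\end{proof}

\section{Examples}\label{s:examples}
In both examples $H$ is $\kappa$-symmetric.

\subsection{Proximal Splitting}\label{s:prox}
Let $f_1,\dots,f_m$ be proper lsc convex functions, fix step sizes $\lambda_j>0$, and let
\[
T_jx=\prox_{f_j,\lambda_j}(x):=\argmin_z\Big\{f_j(z)+\tfrac1{2\lambda_j}d(x,z)^2\Big\}.
\]
By (H2), Theorem \ref{t:conv} and Corollary \ref{t:rate}, the cyclic proximal iteration $\Delta$-converges with residuals $O(k^{-1/2})$ whenever $\Tbar$ has a fixed point. No common minimizer is needed. As in linear spaces, the limit need not minimize $\sum_jf_j$.

If each $f_j$ is $L_j$-Lipschitz, as in the computation of medians, then $d(x,T_jx)\le\lambda_jL_j$. Theorem \ref{t:comp} then shows that $\Tbar$ is $\alpha$-firm on all of $H$, with modulus $m\exp(48\kappa\sum_j\lambda_jL_j)$. On positive definite matrices this does not depend on the matrix size.

\subsection{Cyclic Projections}
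Let $C_1,\dots,C_m\subset H$ be nonempty closed convex sets, possibly with empty intersection. By Theorem \ref{t:zero}, $P_{C_m}\cdots P_{C_1}$ is asymptotically regular. If one of the sets is bounded, then the orbits are bounded and their asymptotic centers are fixed points, so Theorem \ref{t:conv} and Corollary \ref{t:rate} apply. Ba\v{c}\'ak's question thus has a positive answer on all symmetric spaces of nonpositive curvature and on the Hilbert ball. By Theorem \ref{t:smooth}, the answer is negative for smooth Hadamard manifolds.

\section{Open Problems}
The best exponent in Theorem \ref{t:comp} lies between $2$ and $48$, and we have not tried to optimize it. It would also be useful to characterize the Hadamard spaces in which \eqref{e:triangle} holds with some factor depending only on $\ell$. The manifold of Theorem \ref{t:smooth} contains flat strips, so manifolds of pinched negative curvature are a natural next case. In positive curvature, Proposition \ref{t:CAT0} rules out an exact pointwise calculus. One can still ask for the smallest violation with which the calculus holds on small balls in compact symmetric spaces.

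\end{document}
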